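\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\PP{\mathbb P}
\def\EE{\mathbb E}
\def\C{\mathcal C}
\def\E{\mathcal E}
\def\ind{\mathbf 1}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}

\begin{document}
\title{Sharp percolation transition for the divisible sandpile.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the divisible sandpile on $\Z^d$, $d\ge2$, started from
independent Poisson masses. A site holding more than one unit of mass
topples, and shares the excess among its neighbors. Bou-Rabee and
Panagiotis \cite{BP} showed that the toppled sites percolate above a
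critical mean $\rho_c<1$, and asked for a proof that this transition is
sharp. We prove sharpness on both sides of $\rho_c$.
\end{abstract}

\section{Introduction}\label{sec-intro}
A configuration $\sigma:\Z^d\to\N=\{0,1,\dots\}$ places $\sigma(x)$
particles of unit mass on site $x$. In each round of the divisible
sandpile, every site of mass larger than one keeps one unit, and splits
the rest equally among its $2d$ neighbors. If $Pf(x)$ is the average of
$f$ over the neighbors of $x$, the mass emitted in the first $t$ rounds
satisfies
\begin{equation}\label{recursion}
u_0=0,\qquad u_{t+1}=(\sigma+Pu_t-1)_+ .
\end{equation}
The increasing limit $u^\sigma$ is the {\it odometer}. The total mass
brought to a site is $m^\sigma=\sigma+Pu^\sigma$, so that
$u^\sigma=(m^\sigma-1)_+$. The {\it toppled} sites and the {\it full}
sites are
\[
T(\sigma)=\{x:\ m^\sigma(x)>1\},\quad\text{and}\quad
F(\sigma)=\{x:\ m^\sigma(x)\ge1\}.
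\]
Throughout, $d\ge2$, and under $\PP_\rho$ the $\sigma(x)$ are independent
Poisson variables of mean $\rho>0$. We call $\C$ the connected component
of the origin in $T(\sigma)$, which is empty if the origin does not
topple, and we set $\rho_c=\inf\{\rho:\ \PP_\rho(|\C|=\infty)>0\}$.

The divisible sandpile was introduced by Levine and Peres \cite{LP}.
Levine, Murugan, Peres and Ugurcan \cite{LMPU} showed that the odometer is
almost surely finite when $\rho<1$, and infinite when $\rho\ge1$.
Percolation of toppled sites was first studied for the abelian sandpile, by
Fey, Meester and Redig \cite{FMR}; see \cite{PS} for uniqueness of the
infinite cluster. The counting argument of \cite{FMR} applies also to the
divisible sandpile, and gives $|\C|$ an exponential tail when $\rho$ is
small. Recently, Bou-Rabee and Panagiotis proved that percolation occurs
strictly before the odometer diverges.

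\begin{theorem}[Theorem 1.1 of \cite{BP}, and the remark after it]
For any $d\ge2$, we have $0<\rho_c<1$.
\end{theorem}

Problem 1.4 of \cite{BP} is to show that the radius of $\C$ has an
exponential tail for every $\rho<\rho_c$. In the plane, the counting
argument covers $\rho<0.035$, whereas the simulations in \cite{BP} suggest
that $\rho_c$ is near $0.75$. We solve this problem, with the volume in
place of the radius, and we treat the supercritical phase as well.

\begin{theorem}\label{theo-main}
Let $d\ge2$.

(i) If $\rho<\rho_c$, there is $c>0$ such that for all $n\ge1$
\begin{equation}\label{main-sub}
\PP_\rho\big(|\C|\ge n\big)\le e^{-cn}.
\end{equation}

(ii) If $\rho_c<\rho<1$, there is $c>0$ such that for all $n\ge1$
\begin{equation}\label{main-super}
\PP_\rho\big(n\le\diam\C<\infty\big)\le e^{-cn},\quad\text{and}\quad
\PP_\rho\big(n\le|\C|<\infty\big)\le e^{-cn^{(d-1)/d}}.
\end{equation}
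Moreover, for $w$ large enough, $T\cap(\Z^2\times[-w,w]^{d-2})$ has almost
surely an infinite component.
\end{theorem}

\begin{remark}
These are the rates known for Bernoulli percolation, where sharpness is due
to Menshikov \cite{Me} and Aizenman and Barsky \cite{AB} below the critical
point, and to Grimmett and Marstrand \cite{GM} above it; see also Kesten
and Zhang \cite{KZ}. The toppled set differs in that no finite window can
certify that a site is not toppled: a large enough pile topples it from
any distance.
\end{remark}

Theorem~\ref{theo-main} rests on a comparison with a model of finite
range. Let $B(x,r)=(x+[-r,r]^d)\cap\Z^d$, and let $m_r(x)$ be the value of
$m^\sigma(x)$ after erasing all particles outside $B(x,r)$. We set
\[
F_r=\{x:\ m_r(x)\ge1\},\quad\text{and}\quad F_\infty=\bigcup_{r\ge1}F_r .
\]
Since $m_r$ increases to $m^\sigma$, we have $T\subset F_\infty\subset F$.
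We write $\omega\in\E_n$ when the set $\omega$ contains a path from the
origin to $\{x:\ \|x\|_\infty=n\}$.

\begin{proposition}\label{prop-compare}
There is $C_1=C_1(d)$ such that for any $\rho_0<1$, and all $r$ large
enough in terms of $d$ and $\rho_0$, the following holds. If
$\rho+C_1r^{-1/6}\le\rho_0$, then for all $n$
\begin{equation}\label{ineq-compare}
\PP_\rho\big(F_\infty\in\E_n\big)\le
\PP_{\rho+C_1r^{-1/6}}\big(F_r\in\E_n\big).
\end{equation}
\end{proposition}

There is no error term in \eqref{ineq-compare}, and $r$ does not depend on
$n$. As a consequence, the percolation threshold $\rho_c(r)$ of $F_r$
converges at a polynomial rate.

\begin{corollary}\label{cor-local}
For $r$ large enough, $\rho_c\le\rho_c(r)\le\rho_c+C_1r^{-1/6}$.
\end{corollary}

Remote particles typically bring very little mass to a site. The
difficulty comes from the {\it almost full} sites, for which very little
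mass is enough. The masses are integers, so raising $\rho$ does not add a
small amount everywhere. The next lemma turns integrality to our
advantage. We set
\begin{equation}\label{def-kappa}
K=\lfloor r^{1/5}\rfloor,\qquad \kappa=(2d)^{-2K},\qquad
\widetilde F_r=\{x:\ m_r(x)\ge1-\kappa\}.
\end{equation}

\begin{lemma}\label{lem-almost}
Let $r$ be large enough in terms of $d$, and let $\sigma$ be any
configuration such that $x\in\widetilde F_r\setminus F_r$.

(i) There are $K$ sites in $B(x,r)$ such that adding a particle on any one
of them puts $x$ in $F_r$.

(ii) There are $K$ particles in $B(x,r)$ such that erasing any one of them
takes $x$ out of $\widetilde F_r$.
\end{lemma}

Here is how the two halves of the lemma work together. Replace
$\widetilde F_r$ by $F_r$ in one box, and raise the intensity slightly
around that box. By (i), the probability of a connection loses at most a
factor $1-\delta$, with $\delta$ very small. By (ii), the probability of no
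connection gains at most a factor $(1-\delta)^{-1}$. Thus the {\it odds} of
a connection are almost preserved, however large or small they are. By the
Poincar\'e inequality, a second small increase of the intensity makes up
for this loss. We obtain an exact inequality, which can be iterated over
all boxes and all scales.

The plan of proving sharpness through a comparison with finite range
models is that of Duminil-Copin, Goswami, Rodriguez and Severo \cite{DGRS}
for the Gaussian free field, and was used for Voronoi percolation by Dembin
and Severo \cite{DS}. Such comparisons go back to the local modifications
of Aizenman and Grimmett \cite{AGr}. Opening a path at scale $r$ has a cost
at least exponential in $r$, and we can afford it for the abnormally dense
regions. We have no such small bound on the probability of an almost full
site, and this is why we need the argument on odds. For the finite range
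model itself, we adapt the methods of Duminil-Copin, Raoufi and Tassion
\cite{DRT}, and of \cite{GM}. Our proof says nothing at $\rho=\rho_c$, and
it does not apply to the abelian sandpile.

Section~\ref{sec-prelim} collects properties of the odometer and some
classical tools. Lemma~\ref{lem-almost}, Proposition~\ref{prop-compare} and
Corollary~\ref{cor-local} are established in Section~\ref{sec-compare}.
The two parts of Theorem~\ref{theo-main} occupy Sections~\ref{sec-sub}
and~\ref{sec-super}. The Appendix contains the proofs of the three lemmas
of Section~\ref{sec-prelim}.

\section{Preliminaries.}\label{sec-prelim}
\subsection{Notation}
Unless stated otherwise, distances and diameters refer to the supremum
norm, written $|\cdot|$. We set $B(r)=B(0,r)$, $S(r)=\{x:\ |x|=r\}$, and
$A^{+r}=\bigcup_{x\in A}B(x,r)$. Paths and components are for nearest
neighbors, and $\partial A$ is the set of sites outside $A$ with a neighbor
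in $A$. A set is {\it $*$-connected} if it is connected for the relation
$|x-y|=1$.

The configuration with one particle at $y$ is $\delta_y$. The number of
particles of $\sigma$ is $|\sigma|$, and $\sigma$ is {\it finite} when
$|\sigma|<\infty$. For a function $\lambda$ on $\Z^d$, $\PP_\lambda$ is the
law of independent Poisson masses with means $\lambda(x)$. The positive
constants $c,C$ may change from line to line.

\subsection{On the odometer.}
All the configurations we meet have, almost surely, a finite odometer.

\begin{lemma}\label{lem-odometer}
\begin{itemize}
\item[(a)] $u^\sigma$ and $m^\sigma$ are increasing in $\sigma$, and $m_r$
increases to $m^\sigma$. If $v\ge0$ and $\sigma+Pv-v\le1$, then
$u^\sigma\le v$.
\item[(b)] If $\sigma$ is finite, then $u^\sigma$ is finite and
$|T(\sigma)|\le|\sigma|$. Also, $\PP_\rho(0\in T)\le\rho$.
\item[(c)] Let $D$ be a component of $T(\sigma)$. If $\sigma'\le\sigma$,
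with equality on $D$, then $D$ is a component of $T(\sigma')$.
\item[(d)] If $\sigma'\le\sigma$ are finite, then
$m^{\sigma'+\delta_y}-m^{\sigma'}\le m^{\sigma+\delta_y}-m^{\sigma}$.
\item[(e)] Let $x_0,\dots,x_j$ be a path with
$x_0,\dots,x_{j-1}\in F(\sigma)$. If $\sigma'\ge\sigma+\delta_{x_0}$, then
$m^{\sigma'}(x_j)\ge m^\sigma(x_j)+(2d)^{-j}$.
\item[(f)] Let $\sigma$ be finite with $m^\sigma(x)<1$, and let $D$ be the
union of the components of $T(\sigma)$ adjacent to $x$. Then
$1-m^\sigma(x)\ge(2d)^{-|D|}$.
\end{itemize}
\end{lemma}

By Theorem 1.3 of \cite{LP}, a single pile whose mass is the volume of a
euclidean ball of radius $R$ makes full all sites within euclidean distance
$R-C(d)$. Hence, there is $C=C(d)$ such that
\begin{equation}\label{pile}
\sigma(y)\ge Cr^d\ \text{ for some }y\in B(x,r)\quad\Longrightarrow\quad
x\in F_r .
\end{equation}

\subsection{On some classical tools.}
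We use Harris' inequality: increasing events of independent variables are
positively correlated. Next, let $f$ be an increasing $\{0,1\}$-valued
function of independent Poisson variables $(\sigma(y),\,y\in W)$, with $W$
finite and means $\lambda(y)+s\le1$. Let $g(s)$ be its expectation, and
$D_yf=f(\sigma+\delta_y)-f(\sigma)\in\{0,1\}$. Differentiating, and using
the Poisson Poincar\'e inequality
$\operatorname{var}f\le\sum_y(\lambda(y)+s)\EE[(D_yf)^2]$ (Theorem 18.7 of
\cite{LaP}), we have
\begin{equation}\label{poincare}
g'(s)=\sum_{y\in W}\EE[D_yf]\ \ge\ g(s)\big(1-g(s)\big).
\end{equation}
If $k$ variables $\xi_i$ with the law of $\xi$ split into $J$ classes, each
made of independent variables, then H\"older's inequality gives
\begin{equation}\label{holder}
\EE\big[e^{\mu\sum_i\xi_i}\big]\le\EE\big[e^{\mu J\xi}\big]^{k/J}.
\end{equation}

There is $C_0=C_0(d)$ such that at most $e^{C_0k}$ $*$-connected sets of
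size $k$ contain a given site. We also need {\it boundary connectivity}
\cite{DP,Ti}: if $\Z^d$, or a box, is split into two connected sets $A$ and
$A'$, one of which is finite, then the sites of $A$ with a neighbor in $A'$
form a $*$-connected set.

The last two lemmas are proved by standard methods.

\begin{lemma}\label{lem-finite}
If $\rho<\min(\rho_c(r),1)$, there are $c,C>0$ such that
$\PP_\rho(F_r\in\E_n)\le Ce^{-cn}$ for all $n$.
\end{lemma}

\begin{lemma}\label{lem-bernoulli}
For any $\alpha>0$ there is $\eps>0$ such that the following holds for all
large $N$ and all $z_0\in B(N)$. Consider Bernoulli site percolation on
$B(N)$ with parameter $1-2\eps$, where $z_0$ is declared open. With
probability at least $1-\alpha$, the cluster of $z_0$ meets every connected
subset of $B(N)$ of diameter at least $N^{1/3}$.
\end{lemma}

\section{Comparison with Finite Range.}\label{sec-compare}
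\subsection{Proof of Lemma~\ref{lem-almost}.}
We may assume that $\sigma$ vanishes outside $B(x,r)$, so that
$1-\kappa\le m^\sigma(x)<1$.

Let $D$ be as in Lemma~\ref{lem-odometer}(f). Then $(2d)^{-|D|}\le\kappa$,
so that $|D|\ge K$. In the connected graph $D\cup\{x\}$, the $K$ sites of
$D$ closest to $x$ are at graph distance at most $K\le r$ from $x$. By
Lemma~\ref{lem-odometer}(e), a particle added on one of them raises
$m^\sigma(x)$ by at least $(2d)^{-K}\ge\kappa$. This proves (i).

Call a particle {\it essential} if erasing it alone lowers $m^\sigma(x)$ by
at least $\kappa$. Erasing such a particle takes $x$ out of
$\widetilde F_r$, and we need to find $K$ of them. Erase the other
particles one at a time, and call $\sigma'$ what remains. By
Lemma~\ref{lem-odometer}(d), each step lowers the mass brought to $x$ by
less than $\kappa$. Since $x\notin F_r$, \eqref{pile} gives
$|\sigma|+1\le Cr^{2d}\le(2d)^K$ for $r$ large. Thus,
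\[
0<1-m^{\sigma'}(x)\le(|\sigma|+1)\kappa\le(2d)^{-K}.
\]
On the other hand, $1-m^{\sigma'}(x)\ge(2d)^{-|\sigma'|}$ by
Lemma~\ref{lem-odometer}(b) and (f). Hence $|\sigma'|\ge K$, which is (ii).
\qed

\subsection{On crossing the toppled set.}\label{sec-cross}
We fix $\rho_0<1$ and an integer $q\ge2$ with $1-1/q>\rho_0$. Until the end
of Section~\ref{sec-compare}, $r$ is large in terms of $d$ and $\rho_0$. We
set $t=\lceil r^{3/2}\rceil$. A site $y$ is {\it crowded} for a
configuration $\zeta$ if
\[
P^t\zeta(y)>1-\frac1q,\quad\text{or}\quad\sum_{j<t}P^j\zeta(y)>t .
\]
This is an increasing condition on the restriction of $\zeta$ to $B(y,t)$.
We say that $\zeta$ is {\it sparse} if no site is crowded.

\begin{lemma}\label{lem-sparse}
If $\lambda\le\rho_0$, then for any $x$
\[
\PP_\lambda\big(\sigma\ind_{B(x,2t)}\text{ is not sparse}\big)\le
\exp(-r^{5/4}).
\]
\end{lemma}
\begin{proof}
Let $\pi$ be a probability vector with entries at most $\bar\pi$. By
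convexity, $e^{\mu\pi(z)/\bar\pi}-1\le(e^\mu-1)\pi(z)/\bar\pi$. For
$\mu>0$ small, Chernoff's bound then gives
\[
\PP_\lambda\Big(\sum_z\pi(z)\sigma(z)>1-\frac1q\Big)\le
\exp\Big(-\frac{\mu(1-1/q)-\rho_0(e^\mu-1)}{\bar\pi}\Big)\le
e^{-c/\bar\pi}.
\]
Since $d\ge2$, we have $P^j(y,z)\le C/(j+1)$. So we can take
$\bar\pi=C\log t/t$ for both $P^t(y,\cdot)$ and
$t^{-1}\sum_{j<t}P^j(y,\cdot)$. Only sites of $B(x,3t)$ can be crowded, and
we conclude with a union bound.
\end{proof}

The next lemma bounds the influence of remote particles by the probability
that a random walk crosses a box without leaving the toppled set. Crossing
estimates of this kind are used for internal DLA; see Lemma 1.6 of
\cite{AGa}. The case $\zeta''\ne0$ is only needed in
Section~\ref{sec-volume}.

\begin{lemma}\label{lem-cross}
Let $\zeta=\zeta'+\zeta''$ be a sum of two finite configurations. Assume
that $\zeta'$ is sparse, and that $T(q\zeta'')$ does not meet $B(x,r+1)$.
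Then, with $\bar\zeta=\zeta\ind_{B(x,r)}$,
\[
m^\zeta(x)\le m^{\bar\zeta}(x)+\kappa .
\]
\end{lemma}
\begin{proof}
Set $v=\sum_{j<t}P^j\zeta'$ and $w=u^{q\zeta''}/q$. Then
\[
\zeta'+Pv-v=P^t\zeta'\le1-\frac1q,\quad\text{and}\quad
\zeta''+Pw-w\le\frac1q ,
\]
so that $u^\zeta\le v+w$ by Lemma~\ref{lem-odometer}(a). On $B(x,r+1)$, we
have $w=0$, and also $\zeta''=0$ since $q\ge2$. Hence
$0\le u^\zeta\le v\le t$ on this box.

Let $(Z_j)$ be a simple random walk, with law $\mathbf P_y$ when started at
$y$, and let $\tau$ be its exit time from $D=T(\zeta)\cap B(x,r)$. On $D$,
we have $Pu^\zeta-u^\zeta=1-\zeta'$, and therefore
\[
P(v-u^\zeta)-(v-u^\zeta)=P^t\zeta'-1\le-\frac1q .
\]
Optional stopping gives $\mathbf E_y[\tau]\le qt$ for all $y$. By Markov's
inequality and the Markov property, $\mathbf P_y(\tau>2qtj)\le2^{-j}$.

Now let $h=u^\zeta-u^{\bar\zeta}\ge0$. It vanishes outside $T(\zeta)$, and
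is at most $t$ on $B(x,r+1)$. Since $\zeta=\bar\zeta$ on $B(x,r)$, the
identity $u^\sigma=(\sigma+Pu^\sigma-1)_+$ gives $h\le Ph$ there. Thus, for
a neighbor $y$ of $x$,
\[
h(y)\le t\,\mathbf P_y\big(Z_\tau\notin B(x,r)\big)\le
t\,\mathbf P_y\big(\tau>r^{7/4}\big)+
t\,\mathbf P_y\Big(\max_{j\le r^{7/4}}|Z_j-y|\ge r\Big).
\]
By the tail bound on $\tau$ and Azuma's inequality, the right hand side is
at most $Ct\exp(-cr^{1/4})\le\kappa$. Finally,
$m^\zeta(x)-m^{\bar\zeta}(x)=Ph(x)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-compare}.}
Set $\eps=r^{-1/6}$. We show that, as long as the intensities involved are
at most $\rho_0$,
\begin{align}
\PP_\rho(F_{2r}\in\E_n)&\le\PP_{\rho+5^d\eps}(\widetilde F_r\in\E_n),
\label{step-one}\\
\PP_\rho(\widetilde F_r\in\E_n)&\le\PP_{\rho+2^{d+1}\eps}(F_r\in\E_n).
\label{step-two}
\end{align}
The proposition follows by using these bounds at the scales
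$2^jr,\dots,2r,r$, and letting $j$ go to infinity. One can take
$C_1=(5^d+2^{d+1})/(1-2^{-1/6})$.

Tile $\Z^d$ by the boxes $B((2r+1)z,r)$, $z\in\Z^d$. A {\it mixed set} is a
set $\omega(\sigma)$ which agrees on each tile with a prescribed one of
$F_r$, $\widetilde F_r$ and $F_{2r}$. It is increasing in $\sigma$, it
contains every site carrying a particle, and whether it contains $x$
depends only on the masses in $B(x,2r)$. We change the prescription on one
tile $Q$ at a time. We call $\omega_1$ and $\omega_0$ the mixed sets before
and after the change, and $\lambda$ the current intensity.

\paragraph{From $F_{2r}$ to $\widetilde F_r$.}
Let $\mathcal D$ be the event that $\sigma\ind_{Q^{+2r}}$ is not sparse,
and let
\[
\mathcal A=\{\omega_0\notin\E_n\}\cap\{\omega_0\cup Q^{+4r}\in\E_n\}.
\]
If $\omega_1\in\E_n$ and $\omega_0\notin\E_n$, then $\mathcal A$ holds, and
some $x\in Q$ lies in $F_{2r}\setminus\widetilde F_r$.
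Lemma~\ref{lem-cross}, with $\zeta=\zeta'=\sigma\ind_{B(x,2r)}$, then shows
that $\mathcal D$ holds.

The second event in the definition of $\mathcal A$ does not depend on the
masses in $Q^{+2r}$. Hence, given the other masses, $\mathcal A$ is
decreasing while $\mathcal D$ is increasing. Harris' inequality and
Lemma~\ref{lem-sparse} give
\begin{equation}\label{loss}
\PP_\lambda(\omega_1\in\E_n)-\PP_\lambda(\omega_0\in\E_n)\le
\exp(-r^{5/4})\,\PP_\lambda(\mathcal A).
\end{equation}
On $\mathcal A$, take a path from $0$ to $S(n)$ in $\omega_0\cup Q^{+4r}$.
Join its first and last sites in $Q^{+4r}$ by a path of at most $10dr+1$
sites in that box. Adding a particle on each of them brings $\omega_0$ into
$\E_n$. Therefore,
\begin{equation}\label{gain}
\PP_{\lambda+\eps\ind_{Q^{+4r}}}(\omega_0\in\E_n)-
\PP_\lambda(\omega_0\in\E_n)\ge(1-e^{-\eps})^{10dr+1}\,
\PP_\lambda(\mathcal A).
\end{equation}
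The factor in \eqref{gain} is at least $\exp(-Cr\log r)$, and exceeds the
one in \eqref{loss}. So raising the intensity by $\eps$ on $Q^{+4r}$
compensates for the change on $Q$. We do this for each of the finitely many
tiles meeting $B(n)$. A site belongs to at most $5^d$ of the boxes
$Q^{+4r}$, and \eqref{step-one} follows.

\paragraph{From $\widetilde F_r$ to $F_r$.}
Set $W=Q^{+r}$, and fix the masses outside $W$. For $i=0,1$, let $g_i(s)$
be the probability that $\omega_i\in\E_n$ when the intensity on $W$ is
$\lambda+s$. Set $\delta=|Q|e^{-\eps K}$. Since $\eps K$ is of order
$r^{1/30}$, we have $\delta\le\eps/4$.

Take any $\sigma$, and obtain $\sigma^+$ by adding independent Poisson
masses of mean $\eps$ on $W$. By Lemma~\ref{lem-almost}(i), a site of
$Q\cap\widetilde F_r(\sigma)$ fails to be in $F_r(\sigma^+)$ with
probability at most $e^{-\eps K}$. So
$\omega_1(\sigma)\subset\omega_0(\sigma^+)$ with probability at least
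$1-\delta$, and averaging over $\sigma$,
\begin{equation}\label{up}
g_0(\eps)\ge(1-\delta)\,g_1(0).
\end{equation}
Next, take any $\sigma$, and obtain $\sigma^-$ by erasing independently
each particle at $y\in W$ with probability
$\eps/(\lambda(y)+\eps)\ge\eps$. This turns the intensity $\lambda+\eps$
into $\lambda$. By Lemma~\ref{lem-almost}(ii), a site of
$Q\setminus F_r(\sigma)$ is in $\widetilde F_r(\sigma^-)$ with probability
at most $(1-\eps)^K$. So $\omega_1(\sigma^-)\subset\omega_0(\sigma)$ with
probability at least $1-\delta$, and
\begin{equation}\label{down}
1-g_1(0)\ge(1-\delta)\big(1-g_0(\eps)\big).
\end{equation}
We claim that $g_0(2\eps)\ge g_1(0)$. This is clear if $g_0(\eps)=1$, and
follows from \eqref{up} if $g_0(\eps)=0$. Otherwise, \eqref{poincare} says
that $\log(g_0/(1-g_0))$ has derivative at least one. With \eqref{up} and
\eqref{down}, we obtain
\[
\frac{g_0(2\eps)}{1-g_0(2\eps)}\ge e^\eps\frac{g_0(\eps)}{1-g_0(\eps)}
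\ge e^\eps(1-\delta)^2\frac{g_1(0)}{1-g_1(0)}\ge\frac{g_1(0)}{1-g_1(0)} ,
\]
which proves the claim. Averaging over the masses outside $W$ gives
\[
\PP_\lambda(\omega_1\in\E_n)\le\PP_{\lambda+2\eps\ind_W}(\omega_0\in\E_n).
\]
A site belongs to at most $2^d$ of the boxes $Q^{+r}$, and \eqref{step-two}
follows. \qed

\subsection{Proof of Corollary~\ref{cor-local}.}
Let $\rho_c(r)<\rho<1$. With positive probability, the origin lies in an
infinite component of $F(\sigma)$. By Lemma~\ref{lem-odometer}(e), this
component is contained in $T(\sigma+\delta_0)$. The law of
$\sigma+\delta_0$ is absolutely continuous with respect to $\PP_\rho$, so
$\rho\ge\rho_c$. Hence $\rho_c\le\rho_c(r)$ for every $r$.

If $\rho>\rho_c$, then $\inf_n\PP_\rho(F_\infty\in\E_n)>0$.
Proposition~\ref{prop-compare}, with $\rho_0=(1+\rho_c)/2$ and $\rho$
decreasing to $\rho_c$, gives the upper bound. \qed

\section{Subcritical Clusters.}\label{sec-sub}
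We fix $\rho<\rho'<\rho_c$, and use Section~\ref{sec-compare} with
$\rho_0=\rho_c$.

\subsection{The radius.}
Choose a large $r_0$ with $\rho'+C_1r_0^{-1/6}<\rho_c\le\rho_c(r_0)$.
Proposition~\ref{prop-compare} and Lemma~\ref{lem-finite} give
\begin{equation}\label{radius}
\PP_{\rho'}(F_\infty\in\E_n)\le Ce^{-cn}.
\end{equation}
Since $T\subset F_\infty$, the radius of $\C$ has an exponential tail, as
asked in \cite{BP}. Moreover, by \eqref{step-two} and \eqref{radius}, for
all large $r$ and with constants independent of $r$,
\begin{equation}\label{radius-tilde}
\PP_\rho(\widetilde F_r\in\E_n)\le Ce^{-cn}.
\end{equation}

\subsection{The volume.}\label{sec-volume}
The usual coarse graining does not apply directly, since one dense region
can topple many boxes. We charge these boxes to the mass of that region.

Let $r$ be large, $L=r^{2d}$, and $\Lambda_z=B((2L+1)z,L)$. A site $x$ is
{\it heavy} if $B(x,t)$ contains a site which is crowded for $\sigma$. This
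depends on the masses in $B(x,2t)$, and has probability at most
$\exp(-r^{5/4})$. Erasing the particles on heavy sites leaves a sparse
configuration, because it empties $B(y,t)$ for each crowded $y$.

We call $z$ {\it bad} if $\Lambda_z$ contains a heavy site, or a site
joined to distance $L$ in $\widetilde F_r$. Let $M_z$ be the number of
particles on heavy sites of $\Lambda_z$, and
\[
\xi_z=\ind_{\{z\text{ is bad}\}}+\frac{M_z}{L}.
\]
The set $\Gamma=\{z:\ \Lambda_z\cap\C\ne\emptyset\}$ is connected, and
almost surely finite. We claim that when $|\C|>|B(L)|$,
\begin{equation}\label{charge}
|\Gamma|\le5^dq\sum_{z\in\Gamma}\xi_z .
\end{equation}
Set $\zeta=\sigma\ind_\C$, so that $\C\subset T(\zeta)$ by
Lemma~\ref{lem-odometer}(c). Let $\zeta''$ be the part of $\zeta$ on heavy
sites, and $T'=T(q\zeta'')$. By Lemma~\ref{lem-odometer}(b),
$|T'|\le q\sum_{z\in\Gamma}M_z$. By (c), each component of $T'$ carries a
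particle of $\zeta''$, and so contains a heavy site of $\C$.

Let $z\in\Gamma$. There is a path in $\C\cap\Lambda_z^{+L}$ which joins a
site of $\Lambda_z$ to distance $L$. If $T'$ misses $\Lambda_z^{+2L}$, this
path lies in $\widetilde F_r$ by Lemma~\ref{lem-cross}, and $z$ is bad.
Otherwise, take $y\in T'\cap\Lambda_z^{+2L}$. If the component of $y$ in
$T'$ stays in $B(y,L)$, then $z$ is within distance 2 of a bad element of
$\Gamma$. If it does not, then $|T'\cap\Lambda_z^{+3L}|\ge L$, and this
holds for at most $4^d|T'|/L$ values of $z$. This proves \eqref{charge}.

We now show that for each fixed $\mu>0$,
\begin{equation}\label{moment}
\lim_{r\to\infty}\EE_\rho\big[e^{\mu\xi_0}\big]=1 .
\end{equation}
By the Cauchy--Schwarz inequality, the two terms of $\xi_0$ can be treated
separately. By \eqref{radius-tilde}, the origin is bad with probability at
most $|B(L)|(\exp(-r^{5/4})+Ce^{-cL})$, which goes to zero. Next, the
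variables $\sigma(x)\ind_{\{x\text{ heavy}\}}$ split into $J=(4t+1)^d$
independent classes, and $\mu J/L\le1$ for $r$ large. By \eqref{holder},
and Cauchy--Schwarz again,
\[
\EE_\rho\big[e^{\mu M_0/L}\big]\le
\Big(1+\EE_\rho\big[e^{\sigma(0)}\ind_{\{0\text{ heavy}\}}\big]\Big)^{|B(L)|}
\le\Big(1+C\exp\big(-\tfrac12r^{5/4}\big)\Big)^{|B(L)|},
\]
which goes to one.

The variable $\xi_z$ depends on the masses in $\Lambda_z^{+2L}$, so the
$\xi_z$ split into $3^d$ independent classes. Take $\mu=5^dq(C_0+2)$, and
then $r$ such that $\EE_\rho[\exp(3^d\mu\xi_0)]\le e$. We use
\eqref{charge} and \eqref{holder}, and sum over the possible sets $\Gamma$,
to obtain
\[
\PP_\rho\big(|\C|>|B(L)|,\ |\Gamma|=k\big)\le
e^{C_0k}\,e^{-(C_0+2)k}\,e^{k}=e^{-k}.
\]
Since $|\C|\le|B(L)|\,|\Gamma|$, this gives \eqref{main-sub} for $n$ large.
As $\PP_\rho(\C\ne\emptyset)\le\rho<1$, it holds for all $n\ge1$ after
decreasing $c$. \qed

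\section{Supercritical Clusters.}\label{sec-super}
We fix $\rho_c<\rho_1<\rho_2<\rho_3<\rho<1$. By Corollary~\ref{cor-local},
we can also fix $r$ with $\rho_c(r)<\rho_1$. We write
\[
\sigma=\sigma_3+\eta'+\eta,
\]
a sum of independent Poisson configurations, where $\sigma_3$ has mean
$\rho_3$, and $\eta',\eta$ have mean $(\rho-\rho_3)/2$. We set
\[
\omega=F_r(\sigma_3),\qquad X=\{x:\ \eta'(x)\ge2\},\qquad
p=\PP(\eta(0)\ge2).
\]
All sites of $\omega\cup X$ are full for $\sigma_3+\ind_X$, and each site
of $X$ has one more particle to spare. By Lemma~\ref{lem-odometer}(e),
\begin{equation}\label{toppled}
\text{a connected subset of $\omega\cup X$ which meets $X$ is contained in
$T(\sigma)$.}
\end{equation}
In Sections~\ref{sec-seeds} and~\ref{sec-backbone}, we build such subsets
by the dynamic renormalization of \cite{GM}. A {\it layer} is a Bernoulli
site percolation of density $p'=p/(2\cdot9^d+1)$, independent of $\omega$
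and of the other layers.

\subsection{The seeds.}\label{sec-seeds}
\begin{lemma}\label{lem-seed}
For any $\eps>0$ and $k\ge1$, there are integers $b>a\ge2r+1$ with the
following property. Let $X'$ be a layer,
$\Phi=\{b\}\times\{0,\dots,b\}^{d-1}$, and
$Y=\{y\in\Phi:\ B(y,a)\subset X'\}$. With probability at least $1-\eps$,
there are $k$ disjoint paths from $B(a)$ to $Y$ in $\omega\cap B(b)$.
\end{lemma}
\begin{proof}
For $i=1,2$, the ratio
$\PP_{\rho_{i+1}}(\sigma(0)\ge j)/\PP_{\rho_i}(\sigma(0)\ge j)$ exceeds one
for each $j\ge1$, and goes to infinity with $j$. Hence, there is $\gamma>0$
such that emptying each site independently with probability $\gamma$ turns
$\PP_{\rho_{i+1}}$ into a law which dominates $\PP_{\rho_i}$. Note that
emptying $B(x,r)$ takes $x$ out of $F_r$.

We first reduce to one path, as in \cite{ACCFR}. If the $k$ disjoint paths
do not exist, Menger's theorem gives fewer than $k$ sites meeting all paths
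from $B(a)$ to $Y$ in $\omega\cap B(b)$. The random emptying removes all of
them with probability at least $\gamma^{k|B(r)|}$. So it is enough to show,
with $\eps'=\eps\gamma^{k|B(r)|}$, that
\begin{equation}\label{one-path}
\PP_{\rho_2}\big(B(a)\text{ is joined to $Y$ in }F_r\cap B(b)\big)\ge
1-\eps' .
\end{equation}
Under $\PP_{\rho_1}$, $F_r$ has almost surely an infinite component. We
choose $a\ge2r+1$ such that $B(a)$ misses all infinite components with
probability less than $(\eps'/2)^{d2^d}$. For $b>a$, let $N_b$ be the
number of sites of $S(b)$ joined to $B(a)$ in $F_r\cap B(b)$.

If $N_b$ does not go to infinity, it is bounded along a sequence of radii
spaced by more than $2r$. By the Borel--Cantelli lemma, the random emptying
then almost surely removes all the $N_b$ sites for one of these radii, and
this separates $B(a)$ from infinity. Thus,
\[
\PP_{\rho_2}(N_b\not\to\infty)<(\eps'/2)^{d2^d}.
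\]
Choose $j$ such that any $j$ given sites include, with probability at least
$1-\eps'/2$, a site $y$ with $B(y,a)\subset X'$. Let $N_b'$ count the sites
of $\Phi$ among the $N_b$ sites. The sphere $S(b)$ is covered by $d2^d$
images of $\Phi$ under lattice symmetries. By Harris' inequality, for $b$
large,
\[
\PP_{\rho_2}(N'_b<j)^{d2^d}\le\PP_{\rho_2}\big(N_b<d2^dj\big)\le
(\eps'/2)^{d2^d},
\]
and \eqref{one-path} follows.
\end{proof}

\subsection{The backbone.}\label{sec-backbone}
A site $x$ is {\it $(\ell,L)$-good} if there is a connected set
$G\subset(\omega\cup X)\cap B(x,5L)$, meeting $X$, such that every path in
$B(x,4L)$ of diameter at least $\sqrt L$ comes within graph distance $\ell$
of $G$. We call $G$ a {\it backbone}.

\begin{proposition}\label{prop-backbone}
For any $\alpha>0$ there is an integer $\ell$ such that, for all large $L$,
a given site is $(\ell,L)$-good with probability at least $1-2\alpha$.
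Moreover, $T$ has almost surely an infinite component in some slab
$\Z^2\times[-w,w]^{d-2}$, with $w$ deterministic.
\end{proposition}
\begin{proof}
Take $\eps$ as in Lemma~\ref{lem-bernoulli}, and so small that site
percolation of parameter $1-2\eps$ on $\Z^2$ is supercritical. Take $k$
such that any $k$ given sites include, with probability at least $1-\eps$,
a site $x$ with $B(x,2r+2)$ contained in a given layer. Let $a,b$ be as in
Lemma~\ref{lem-seed}.

We use one layer $X^0$, and two layers $X^1_z,X^2_z$ restricted to
$B(bz,4b)$ for each $z\in\Z^d$. A site lies in at most $9^d$ of these
boxes, so we may assume that all the layers are contained in $X$.

\paragraph{The exploration.}
Fix $V\subset\Z^d$ with an enumeration. We condition on $X^0$, and assume
that $B(bz_0,a)\subset X^0$ for some $z_0\in V$. We declare $z_0$ tested
and {\it successful}, and set $y_{z_0}=bz_0$ and
$\Omega_0=A_0=B(bz_0,a)$. At step $j\ge1$, we test the first untested
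$z\in V$ with a successful neighbor $z'$, if there is one. We set
\[
\Omega_j=\Omega_{j-1}\cup\big(\omega\cap B(bz,4b)\big)\cup X^1_z\cup X^2_z,
\]
and call $A_j$ the component of $\Omega_j$ containing $A_0$. The site $z$
is successful if $B(y,a)\subset A_j$ for some $y\in B(bz,b)$, and then
$y_z$ is the first such $y$.

We claim that, given $A_0,\dots,A_{j-1}$, the test succeeds with
probability at least $1-2\eps$. These sets determine the earlier tests, as
well as $z$, a choice of $z'$, and $y'=y_{z'}$. Write $A=A_{j-1}$ and
$W=A^{+(2r+1)}$. The conditioning event depends only on the earlier layers
and on $\omega\cap A^{+1}$. It is therefore independent of
$(\omega\setminus W,X_z^1,X_z^2)$.

There is an image $\Phi'$ of $\Phi$ under a lattice symmetry such that
$y'+\Phi'\subset B(bz,b)$. Indeed, take the face in direction $z-z'$, and
in each other coordinate, the sign opposite to that of $y'-bz'$. Let
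$Y=\{y\in y'+\Phi':\ B(y,a)\subset X_z^1\}$. Let $\mathcal G$ be the event
that $Y$ meets $W$, or that at least $k$ sites of $\partial W$ are joined
to $Y$ in $(\omega\setminus W)\cap B(y',b)$.

The event $\mathcal G$ is independent of the conditioning event. It
contains the event of Lemma~\ref{lem-seed}, moved to $y'$ and $\Phi'$.
Indeed, $B(y',a)\subset W$, so if $Y$ misses $W$, each of the $k$ disjoint
paths has a last exit from $W$. Hence $\mathcal G$ has conditional
probability at least $1-\eps$.

If $y\in Y\cap W$, then $B(y,a)$ meets $A$ because $a\ge2r+1$, and $z$ is
successful. In the other case of $\mathcal G$, $z$ is successful as soon as
$B(x,2r+2)\subset X_z^2$ for one of the $k$ sites $x$. This has probability
at least $1-\eps$, and the claim is proved.

Each site is tested at most once. So the successful sites can be coupled to
contain the cluster of $z_0$ in site percolation on $V$ of parameter
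$1-2\eps$, with $z_0$ declared open. The set $G=\bigcup_jA_j$ is connected,
lies in $\omega\cup X$, and meets $X$.

\paragraph{Two choices of $V$.}
First, take $V=\Z^2\times\{0\}^{d-2}$ and $z_0=0$. With positive
probability, $B(a)\subset X^0$ and $G$ is infinite. By \eqref{toppled} and
ergodicity, $T$ percolates almost surely in the slab with $w=4b$.

Next, take $V=B(N)$ with $N=\lceil4L/b\rceil$. For $L$ large, a suitable
$z_0$ exists with probability at least $1-\alpha$, and $G\subset B(5L)$.
Consider a path in $B(4L)$ of diameter at least $\sqrt L$. Rounding the
coordinates of $x/b$, for $x$ on the path, gives a connected subset of $V$
of diameter at least $\sqrt L/b-1\ge N^{1/3}$. On the event of
Lemma~\ref{lem-bernoulli}, this subset contains a successful $z$, and then
$y_z\in G$ is within distance $2b$ of the path. Thus the origin is
$(2db,L)$-good with probability at least $1-2\alpha$.
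\end{proof}

\subsection{The finite clusters.}
A large finite cluster must pass near backbones many times without joining
them. We cannot rule this out by exploring $\C$ from the origin, because a
site may be toppled by mass from the unexplored part of $\C$. We use a
counting argument instead.

\begin{lemma}\label{lem-count}
Condition on $\sigma_3$ and $\eta'$. Let $H$ be a set of at most $N$ sites,
$0<j\le N$, and $M>0$. Then
\[
\PP\big(|\C\cap H|\le j,\ |\partial\C\cap H|\ge M\ \big|\
\sigma_3,\eta'\big)\le\Big(\frac{eN}{j}\Big)^{j}e^{-pM}.
\]
\end{lemma}
\begin{proof}
For $U\subset H$, let $\C_U$ be the toppled cluster of the origin after
emptying $H\setminus U$. It is independent of the values of $\eta$ on
$H\setminus U$. If $\C\cap H=U$, then $\C=\C_U$ by
Lemma~\ref{lem-odometer}(c). In this case, the sites of
$\partial\C_U\cap H$ lie in $H\setminus U$ and are not toppled, so
$\eta\le1$ on each of them. Hence the event
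$\{\C\cap H=U,\ |\partial\C\cap H|\ge M\}$ has conditional probability at
most $(1-p)^M$. There are at most $(eN/j)^j$ sets $U$ with $|U|\le j$.
\end{proof}

We now prove \eqref{main-super}, by coarse graining the outer boundary of
$\C$ as in \cite{KZ}. We take $\alpha$ small in terms of $d$, then $\ell$
as in Proposition~\ref{prop-backbone}, and finally $L$ large. Set
$x_z=(2L+1)z$ and $\Lambda_z=B(x_z,L)$. We call $z$ good if $x_z$ is
$(\ell,L)$-good, and we then choose a backbone $G_z$ as a function of
$(\sigma_3,\eta')$.

Assume that $4L<\diam\C<\infty$. Let $D$ be the infinite component of
$\{z:\ \Lambda_z\cap\C=\emptyset\}$, and set $\Gamma(\C)=\partial D$. This
set is $*$-connected, by boundary connectivity. If it has $k$ elements,
then it meets the first coordinate axis within distance $k$ of the origin,
so it takes at most $e^{C_2k}$ values, with $C_2=C_2(d)$. Also, using the
isoperimetric inequality for the second bound,
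\begin{equation}\label{iso}
\diam\C\le(2L+1)k,\quad\text{and}\quad|\C|\le CL^dk^{d/(d-1)}.
\end{equation}

Let $z\in\Gamma(\C)$ be good, and let $z'\in D$ be a neighbor of $z$. Since
$\Lambda_{z'}\subset B(x_z,4L)$, the backbone $G_z$ meets $\Lambda_{z'}$,
whereas $\C$ does not. By \eqref{toppled}, $G_z$ is a connected subset of
$T$, so that
\begin{equation}\label{avoid}
\C\cap G_z=\emptyset .
\end{equation}
On the other hand, $\C$ meets $\Lambda_z$ and leaves $B(x_z,2L)$. It thus
contains at least $\sqrt L/2$ disjoint paths in $B(x_z,2L)$ of diameter at
least $\sqrt L$. Hence
\begin{equation}\label{near}
\text{at least $\sqrt L/2$ sites of $\C$ are within graph distance $\ell$
of $G_z$.}
\end{equation}

Fix a possible value $\Gamma$ of $\Gamma(\C)$, with $k$ elements. Choose
$\Gamma'\subset\Gamma$ in one class modulo $6\Z^d$, with
$|\Gamma'|\ge k/6^d$. For $z\in\Gamma'$, the boxes $B(x_z,6L)$ are
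disjoint, and the events $\{z\text{ is good}\}$ are independent. Let $h$ be
the number of good $z\in\Gamma'$. Then
\begin{equation}\label{few-good}
\PP\big(h\le|\Gamma'|/2\big)\le(8\alpha)^{|\Gamma'|/2}.
\end{equation}
Now condition on $(\sigma_3,\eta')$, and assume that $h>|\Gamma'|/2$. For
$0\le i\le\ell$, let $H_i$ be the set of sites within graph distance $i$ of
one of these $h$ backbones. Then $|H_i|\le h(12L+1)^d$. Every site of
$H_{i+1}$ lies in $H_i$ or has a neighbor in $H_i$, so that
\begin{equation}\label{growth}
|\C\cap H_{i+1}|\le(2d+1)\big(|\C\cap H_i|+|\partial\C\cap H_i|\big).
\end{equation}
Set $s=L^{1/(3\ell)}$. When $\Gamma(\C)=\Gamma$, \eqref{avoid} and
\eqref{near} give $|\C\cap H_0|=0$ and
$|\C\cap H_\ell|\ge h\sqrt L/2>hs^\ell$. So for some $i<\ell$, we have
$|\C\cap H_i|\le hs^i$ and $|\C\cap H_{i+1}|>hs^{i+1}$. By \eqref{growth},
\[
|\C\cap H_i|\le hs^i,\quad\text{and}\quad
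|\partial\C\cap H_i|\ge hs^i\Big(\frac{s}{2d+1}-1\Big).
\]
Since $s$ is a power of $L$, Lemma~\ref{lem-count} bounds the conditional
probability of this event, for $L$ large, by
\begin{equation}\label{many-good}
\exp\Big(hs^i\Big[1+d\log(12L+1)+p-\frac{ps}{2d+1}\Big]\Big)\le
\exp\Big(-\frac{psh}{4d+2}\Big).
\end{equation}
We combine \eqref{few-good} and \eqref{many-good}, and sum over $i$ and
$\Gamma$. With $k'=k/(2\cdot6^d)$,
\[
\PP_\rho\big(4L<\diam\C<\infty,\ |\Gamma(\C)|=k\big)\le
e^{C_2k}\Big((8\alpha)^{k'}+\ell\,e^{-psk'/(4d+2)}\Big)\le e^{-k},
\]
when $\alpha$ is small and then $L$ is large. Together with \eqref{iso},
this yields \eqref{main-super} for $n$ large. Since
$\PP_\rho(\C\ne\emptyset)\le\rho<1$, it holds for all $n\ge1$ after
decreasing $c$. The statement on slabs is in
Proposition~\ref{prop-backbone}, and Theorem~\ref{theo-main} is proved.
\qed

\vskip 1cm
\centerline{\large\bf APPENDIX}
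\appendix
\section{Proof of Lemma~\ref{lem-odometer}}
(a) Monotonicity, and the bound $u_t\le v$, follow from \eqref{recursion}
by induction. Since $u_t(x)$ depends only on the masses in $B(x,t)$, we
have $\sigma(x)+Pu_t(x)\le m_r(x)\le m^\sigma(x)$ for $r>t$. This gives the
convergence of $m_r$.

(b) The mass after $t\ge1$ rounds is $s_t=\sigma+Pu_t-u_t$. Since
$u_t\ge u_{t-1}$, we have $s_t\ge\min(\sigma+Pu_{t-1},1)$. So $s_t\ge0$,
and $s_t\ge1$ where $u_t>0$. For finite $\sigma$, the sum of $s_t$ is
$|\sigma|$, and under $\PP_\rho$ the mean of $s_t(0)$ is $\rho$. Letting
$t\to\infty$ gives both inequalities. If $u^\sigma$ were infinite at one
site, it would be so at its neighbors, hence everywhere, and $T(\sigma)$
would be infinite.

(c) For both configurations, $u_t$ vanishes on $\partial D$ at all times.
By induction, the two recursions \eqref{recursion} agree on $D$.

(d) Consider the increasing functions $f$ of a configuration such that
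$f(\sigma+\delta_y)-f(\sigma)$ is increasing in $\sigma$ for each $y$. This
class contains the constants and the coordinates, and is stable under
positive linear combinations. It is also stable under $f\mapsto f_+$,
because $(\beta+h)_+-\beta_+$ is increasing in both $\beta$ and $h\ge0$. So
it contains each $u_t(x)$, and we let $t\to\infty$.

(e) Set $\Delta=m^{\sigma'}-m^\sigma\ge0$. Then $\Delta(x_0)\ge1$. On
$F(\sigma)$ we have $u^{\sigma'}-u^\sigma=\Delta$, so that
$\Delta(x_{i+1})\ge\Delta(x_i)/(2d)$ for $i<j$.

(f) If $D$ is empty, then $m^\sigma(x)=\sigma(x)=0$. Otherwise, let
$\mathsf A$ be the adjacency matrix of $D$. The function $w=u^\sigma/(2d)$
vanishes on $\partial D$, and solves $(2dI-\mathsf A)w=\sigma-1$ on $D$.
The matrix $2dI-\mathsf A$ is positive definite, with integer entries. By
Hadamard's inequality, its determinant is an integer $N$ between $1$ and
$(2d)^{|D|}$. By Cramer's rule, $Nw$ takes integer values on $D$. Thus
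$m^\sigma(x)=\sigma(x)+\sum_{y\sim x}w(y)$ is a multiple of $1/N$, and
$1-m^\sigma(x)\ge1/N$. \qed

\section{Proof of Lemma~\ref{lem-finite}}
We follow \cite{DRT}. Let $f=\ind_{\{F_r\in\E_n\}}$, and for
$\beta\in[\rho/2,1]$, set $\theta_n(\beta)=\EE_\beta[f]$ and
$\Sigma_n=\sum_{0\le j<n}\theta_j$. Constants here depend on $d,r$ and
$\rho$. By \eqref{pile}, $f$ is a function of finitely many truncated
masses. The inequality of O'Donnell, Saks, Schramm and Servedio \cite{OSSS}
states that for any decision tree computing $f$,
\[
\operatorname{var}f\le\sum_y\PP(\text{the tree reads }\sigma(y))\;
\PP(\text{resampling $\sigma(y)$ changes }f).
\]
The last factor is twice the mean conditional variance of $f$ given the
other masses. It is at most $2\EE[D_yf]$, by \eqref{poincare} with
$W=\{y\}$.

For $1\le k\le n$, we use the tree which explores the components of
$F_r\cap B(n)$ meeting $S(k)$, and reads the masses in $B(x,r)$ to examine
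a site $x$. It computes $f$. It reads $\sigma(y)$ only if $B(y,r)$ meets
$S(k)$, or if some $x\in B(y,r+1)\cap B(n)$ is joined to $S(k)$ in $F_r$.
For a given $x$, the latter event has probability at most
$\theta_{|k-|x||}$. Since $\theta_0\ge1-e^{-\rho/2}$, the probabilities of
reading $\sigma(y)$ sum over $k$ to at most $C\Sigma_n$. We average over
$k$, and use $1-\theta_n\ge e^{-|B(r)|}$, to obtain
\[
\theta_n'\ge c\,\frac{n}{\Sigma_n}\,\theta_n\qquad\text{on }[\rho/2,1].
\]
Lemma 3.1 of \cite{DRT} applies to any convergent, uniformly bounded
sequence of increasing differentiable functions satisfying this inequality.
It gives $\beta_1\in[\rho/2,1]$ such that $\theta_n(\beta)$ decays
exponentially for $\beta<\beta_1$, and has a positive limit for
$\beta>\beta_1$. Thus $\beta_1\ge\min(\rho_c(r),1)>\rho$. \qed

\section{Proof of Lemma~\ref{lem-bernoulli}}
Assume that the cluster $A$ of $z_0$ misses a connected set of diameter at
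least $N^{1/3}$. Let $D$ be the component of $B(N)\setminus A$ containing
that set. Both $D$ and $B(N)\setminus D$ are connected. By boundary
connectivity, $\Sigma=D\cap\partial A$ is $*$-connected. It is nonempty and
made of closed sites. Let $j=|\Sigma|$, and take $x\in\Sigma$.

If $j<N^{1/3}/3$, the set $B(N)\setminus B(x,j)$ is connected since
$d\ge2$. It meets $D$ and avoids $\Sigma$, so it is contained in $D$. Hence
$z_0\in B(x,j)$. The probability of failure is therefore at most
\[
\sum_{j\ge1}(2j+1)^d\big(2\eps e^{C_0}\big)^j+
|B(N)|\sum_{j\ge N^{1/3}/3}\big(2\eps e^{C_0}\big)^j,
\]
which is less than $\alpha$ for $\eps$ small and $N$ large. \qed

\end{document}
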